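# Representation zeta functions of division algebras of prime degree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** This paper determines the character degrees of the compact group $\mathrm{SL}_1(D)$, where $D$ is a central division algebra of prime degree $\ell$ over a non-archimedean local field $F$. The main case is the wild one, where $\ell$ is the residue characteristic $p$. The field $F$ may itself have characteristic $p$.

The representation zeta function of a profinite group $G$ is
$$\zeta_G(s)=\sum_{\rho}(\dim\rho)^{-s},$$
the sum being over continuous irreducible complex representations. Let $G$ be $p$-adic analytic, and assume its open subgroups have finite abelianizations. Then $\zeta_G$ is a finite sum of terms $n^{-s}R(p^{-s})$ with $R$ rational, by Jaikin-Zapirain [18] and Stasinski–Zordan [25]. For semisimple groups over $\mathbb F_q(\!(t)\!)$ the corresponding question is open.

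The published formulas in positive characteristic, for $\mathrm{SL}_2$ [18] and for type $A_2$ [22], exclude the primes dividing the order of the centre. For $\mathrm{SL}_2(\mathbb F_q[\![t]\!])$ with $q$ even, the abscissa of convergence was bounded in [14] and determined in [15].

**1.2.** Let us recall the tame situation. The representation growth of $\mathrm{SL}_1(D)$ was studied by Larsen and Lubotzky [20]. Avni, Klopsch, Onn and Voll computed the zeta function for $\ell=2$ and $p$ odd [5], and for $\ell=3$ and $p$ large [4]. Shechter [24] treated every prime degree $\ell\ne p$, for $p$ odd. For instance, if $\ell=2$ and the residue field has odd cardinality $q$, then
$$\zeta_{\mathrm{SL}_1(D)}(s)=\frac{(q+1)(1-q^{-s})+4(q-1)\bigl(\frac{q+1}2\bigr)^{-s}}{1-q^{1-s}}.\tag{1.2.1}$$
In all these cases the answer depends only on $q$ and $\ell$, and its only real pole is $2/\ell$.

**1.3.** We settle the remaining case $\ell=p$. Theorem 5.1.1 gives the number of irreducible representations of each dimension and level. It has the following consequences.

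- The zeta function is rational, in the above sense, also when $F=\mathbb F_q(\!(t)\!)$.
- In characteristic $p$ it has a second real pole, at $s=4/(p(p+1))$. This pole is absent in characteristic $0$.
- In characteristic $0$ it determines, and is determined by, the cardinality $q$, the absolute ramification index of $F$, and the presence or absence of a primitive $p$-th root of unity in $F$.

**1.4.** Here is the smallest example. Put $x=2^{-s}$. For the quaternion division algebra over $\mathbb Q_2$ we obtain
$$\zeta(s)=\frac{3(1-x)}{1-2x}+3^{-s}\Bigl(1+x+2x^2+\frac{4(1+4x^2)}{1-2x}\Bigr).\tag{1.4.1}$$
Over $\mathbb F_2(\!(t)\!)$ we obtain instead
$$\zeta(s)=\frac{3(1-x)}{1-2x}+\frac{3^{-s}}{1-4x^3}\Bigl(1+x+2x^2+\frac{4}{1-2x}\Bigr).\tag{1.4.2}$$
The new denominator $1-4x^3$ comes from summing over the infinitely many separable quadratic extensions of $\mathbb F_2(\!(t)\!)$.

**1.5.** The proof does not construct the representations of $\mathrm{SL}_1(D)$. We show that at most two dimensions occur at each level, so two linear relations determine their multiplicities. One relation comes from the orders of the congruence quotients. The other comes from the local Langlands correspondence: the representations of smaller dimension are counted, with suitable weights, by characters of ramified cyclic extensions of $F$.

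The tools are classical. We use the construction of minimal representations, as in Carayol [7], and the theory of $L$-packets for inner forms of $\mathrm{SL}_n$, due to Labesse–Langlands [19], Hiraga–Saito [17] and Aubert–Baum–Plymen–Solleveld [1]. For $\ell=p=2$, the parameters were studied by Weil [26], and individual packets and their depths by Aubert, Mendes, Plymen and Solleveld [3].

**1.6.** Section 2 computes the dimensions of the representations of $D^\times$. Section 3 describes their restrictions to $\mathrm{SL}_1(D)$, and section 4 contains the conductor computations. The main result is stated in section 5 and proved in section 6. Its consequences are drawn in section 7, and section 8 compares it with known cases. We do not treat composite degrees, nor the rationality problem for general semisimple groups.

# Part I. Preliminary results

## 2. Representations of division algebras

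### 2.1. Notation

Let $O$ be the valuation ring of $F$, $\mathfrak p=(\varpi)$ its maximal ideal and $\mathbb F_q$ its residue field. Let $e$ be the valuation of $p$, so that $e=\infty$ in characteristic $p$.

Let $\mathcal O$ be the maximal order of $D$ and $\mathfrak P$ its radical. For $n\geq 1$ put $U^n=1+\mathfrak P^n$. We write $U_E^n$ for the analogous subgroups of a local field $E$. Set
$$S=\mathrm{SL}_1(D),\qquad S_n=S\cap U^n,\qquad N=\frac{q^\ell-1}{q-1}.$$
The reduced norm maps $D^\times$ onto $F^\times$ and $U^n$ onto $U_F^{\lceil n/\ell\rceil}$. Hence $S/S_1$ is cyclic of order $N$, and
$$[S:S_{n+1}]=N\,q^{\ell n-\lfloor n/\ell\rfloor}\qquad(n\ge0).\tag{2.1.1}$$

For $n\ge1$ prime to $\ell$, put
$$c_n=(q-1)\,q^{\,n-1-\lfloor n/\ell\rfloor},\qquad d_n=N\,q^{(\ell-1)(n-1)/2}.$$
Put $c_n=0$ when $\ell$ divides $n$. All representations are smooth.

### 2.2. Twists and levels

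The twists of an irreducible representation $\pi$ of $D^\times$ are the representations $\chi\pi=(\chi\circ\mathrm{Nrd})\otimes\pi$, for $\chi$ a character of $F^\times$. Put
$$X(\pi)=\{\chi\mid\chi\pi\simeq\pi\}.$$
Comparing central characters shows that $X(\pi)$ is killed by $\ell$.

The *level* of $\pi$ is the least $n\ge0$ such that $\pi$ is trivial on $U^{n+1}$. The level of a twist class is the least level of its members, and the members attaining it are called *minimal*. Levels of representations of $S$ are defined in the same way, using $S_{n+1}$.

**2.2.1. Lemma.** *Each irreducible representation of $S$ occurs in exactly one twist class, and has the level of that class. If $\pi|_S$ has $k$ distinct constituents, then they have the same dimension and the same multiplicity $\mu$, and $k\mu^2=|X(\pi)|$.*

*Proof.* The group $S/S_{n+1}$ embeds in the finite group $D^\times/\varpi^{\mathbb Z}U^{n+1}$, which gives existence.

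The abelian group $D^\times/S=F^\times$ acts on $\mathrm{Hom}_S(\pi,\pi')$. If this space is nonzero, it contains an eigenvector, so $\pi'$ is a twist of $\pi$. For $\pi'=\pi$ the action factors through a finite group. Its nonzero eigenspaces are lines indexed by $X(\pi)$. With Clifford's theorem this gives the last assertion.

Finally, $U^{n+1}/S_{n+1}$ is central in $D^\times/S_{n+1}$ and embeds in $F^\times$ by the reduced norm. So if $\pi$ is trivial on $S_{n+1}$, some twist of $\pi$ is trivial on $U^{n+1}$. The converse is clear. ∎

### 2.3. Dimensions

The next statement is standard, cf. [7]. We give a proof to make clear that no hypothesis on $p$ is needed.

**2.3.1. Proposition.** *Let $\pi$ be minimal of level $n\ge1$.*

1. *If $\ell\nmid n$, then $\dim\pi=d_n$.*
2. *If $\ell\mid n$, then $\dim\pi=\ell\,q^{(\ell-1)n/2}$, and $X(\pi)$ contains the unramified characters of order $\ell$.*

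*Proof.* Let $\psi$ be an additive character of $F$ that is trivial on $\mathfrak p$ and not on $O$. Put $h=\lfloor n/2\rfloor+1$ and $j=\lceil n/2\rceil$. The characters of the abelian group $U^h/U^{n+1}$ are
$$\psi_\beta(1+x)=\psi(\mathrm{Trd}\,\beta x),\qquad\beta\in\mathfrak P^{-n}/\mathfrak P^{j-n}.$$
Thus $\pi$ contains some $\psi_\beta$ with $\beta$ of valuation $-n$. Put $E=F(\beta)$.

If $\ell\nmid n$, then $E/F$ is totally ramified of degree $\ell$, possibly inseparable. If $\ell\mid n$, the residue of $\varpi^{n/\ell}\beta$ does not lie in $\mathbb F_q$. Otherwise $\psi_\beta$ and its conjugates would be trivial on $S_n$, contradicting minimality. So in this case $E/F$ is unramified of degree $\ell$.

The graded ring of $D$ is the skew Laurent ring $\mathbb F_{q^\ell}[\Pi^{\pm1}]$. In both cases, the centralizer in this ring of the leading term of $\beta$ is $\mathrm{gr}\,E$. In the unramified case this is immediate. In the ramified case $\mathrm{gr}\,E$ has a unit in every degree, so it suffices to check degree $0$, where the centralizer is $\mathbb F_q$. Therefore, for $x\in\mathfrak P^i$,
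$$x\beta-\beta x\in\mathfrak P^{i-n+1}\iff x\in E+\mathfrak P^{i+1}.\tag{2.3.1}$$
By successive approximation, the stabilizer of $\psi_\beta$ in $D^\times$ is $J=E^\times U^j$. Hence $\pi$ is induced from an irreducible representation $\kappa$ of $J$ lying over $\psi_\beta$.

Put $J^1=U_E^1U^j$ and $H^1=U_E^1U^h$. For $a\in U^1_E$ and $x\in\mathfrak P^j$, the commutator of $a$ and $1+x$ is congruent to $1+axa^{-1}-x$ modulo $\mathfrak P^{n+1}$. It is therefore killed by $\psi_\beta$. So $H^1$ is central in $J^1$ modulo $\ker\psi_\beta$.

The quotient $J^1/H^1$ is trivial if $n$ is odd. If $n$ is even, its commutator pairing is
$$(1+x,1+y)\longmapsto\psi\bigl(\mathrm{Trd}\,(\beta x-x\beta)y\bigr),$$
which is nondegenerate by (2.3.1). Hence every irreducible representation of $J^1$ over $\psi_\beta$ has dimension $[J^1:H^1]^{1/2}$. It is determined by its central character on $H^1$, so it is invariant under $E^\times$. As $J/F^\times J^1$ is cyclic, $\kappa$ has the same dimension.

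Let $k_i=[\mathrm{gr}_iD:\mathrm{gr}_iE]$. Since $k_i=k_{n-i}$, we obtain
$$\dim\pi=[D^\times:E^\times U^1]\,\bigl([U^1:J^1]\,[U^1:H^1]\bigr)^{1/2}=[D^\times:E^\times U^1]\Bigl(\prod_{0<i<n}k_i\Bigr)^{1/2}.$$
In the ramified case, the first index is $N$ and every $k_i$ equals $q^{\ell-1}$. In the unramified case, the first index is $\ell$, and $k_i$ is $1$ or $q^\ell$ according as $\ell$ divides $i$ or not. This gives both dimensions. In the unramified case, the unramified characters of order $\ell$ are trivial on $\mathrm{Nrd}\,J$, so they fix $\pi$. ∎

## 3. Restriction to the norm one group

### 3.1. Parameters

We identify characters of $F^\times$ with characters of the Weil group $W_F$, and write $\mathrm{sw}$ for the Swan conductor. For a character $\chi$, it is the least $m\geq 0$ such that $\chi$ is trivial on $U_F^{m+1}$. We use the following two known theorems.

**3.1.1. Theorem.** *There is a bijection $\pi\mapsto\varphi_\pi$ from the irreducible representations of $D^\times$ of dimension greater than $1$ to the irreducible $\ell$-dimensional representations of $W_F$. It commutes with twisting, and $\mathrm{sw}(\varphi_\pi)$ is the level of $\pi$.*

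This is the local Langlands correspondence [21], [13], [16], composed with the Jacquet–Langlands correspondence [8], [6]. The last assertion is the preservation of depth; see [2].

**3.1.2. Theorem** ([17] in characteristic $0$, [1] in general). *Let $\dim\pi>1$. Let $\mathcal S$ be the group of elements of $\mathrm{SL}_\ell(\mathbb C)$ whose images in $\mathrm{PGL}_\ell(\mathbb C)$ centralize the image of $\varphi_\pi$. The distinct constituents of $\pi|_S$ are in bijection with the irreducible representations of $\mathcal S$ on which the centre $\mu_\ell$ of $\mathrm{SL}_\ell(\mathbb C)$ acts by the faithful character attached to $D$.*

### 3.2. Induced parameters

Let $E/F$ be cyclic of degree $\ell$, with Galois group generated by $\tau$. Let $X_E$ be the corresponding group of characters of $F^\times$. By Hilbert's Theorem 90, the map $x\mapsto\tau(x)/x$ identifies $E^\times/F^\times$ with the norm one group $E^1$.

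Let $\eta$ be a nontrivial character of $E^\times/F^\times$. Choose a character $\theta$ of $E^\times$ with $\theta(\tau(x)/x)=\eta(x)$. Then $\mathrm{Ind}_E^F\theta$ is irreducible. Another choice of $\theta$ differs by some $\chi\circ N_{E/F}$. Hence, through Theorem 3.1.1, the pair $(E,\eta)$ defines a twist class, which we denote by $[E,\eta]$.

**3.2.1. Lemma.** *The map $\eta\mapsto[E,\eta]$ is a bijection from the Galois orbits of nontrivial characters of $E^\times/F^\times$ to the twist classes of dimension greater than $1$ with $X\supset X_E$. If $\eta$ is not Galois invariant, then $X=X_E$. Otherwise $\eta=\chi\circ N_{E/F}$ for some $\chi$, and $X=X_E\times\langle\chi\rangle$ has order $\ell^2$.*

*Proof.* By Clifford theory, an irreducible $\ell$-dimensional representation fixed by $X_E$ is induced from a character $\theta$ of $E^\times$, unique up to Galois conjugation. This gives the bijection.

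A character $\chi$ fixes $\mathrm{Ind}_E^F\theta$ if and only if $\chi\circ N_{E/F}=(\theta\circ g)/\theta$ for some $g\in\mathrm{Gal}(E/F)$. For $g=1$ this says that $\chi\in X_E$. For $g\neq1$, such a $\chi$ exists exactly when $(\theta\circ g)/\theta$ is Galois invariant. As $\ell$ is prime, this holds for one $g\ne1$ if and only if it holds for all of them. In that case these quotients are the powers of $\eta$. ∎

### 3.3. Constituents

**3.3.1. Proposition.** *Let $\dim\pi>1$. Exactly one of the following holds.*

| order of $X(\pi)$ | distinct constituents on $S$ | their dimension |
|---|---|---|
| $1$ | $1$ | $\dim\pi$ |
| $\ell$ | $\ell$ | $\dim\pi/\ell$ |
| $\ell^2$ | $1$ | $\dim\pi/\ell$ |

*Proof.* By Lemma 3.2.1 no other order occurs. The group $\mathcal S$ consists of the isomorphisms $\varphi_\pi\to\chi\otimes\varphi_\pi$ of determinant $1$, for $\chi\in X(\pi)$. So it is a central extension of $X(\pi)$ by $\mu_\ell$.

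If $X(\pi)$ is cyclic, then $\mathcal S$ is abelian, and Theorem 3.1.2 gives $|X(\pi)|$ constituents.

If $|X(\pi)|=\ell^2$, these isomorphisms span the whole matrix algebra, since they include eigenvectors of $W_F$ for $\ell^2$ distinct characters. So $\mathcal S$ is nonabelian of order $\ell^3$, with centre $\mu_\ell$. Such a group has exactly one irreducible representation with a given faithful central character.

In each case the dimension follows from the relation $k\mu^2=|X(\pi)|$ of Lemma 2.2.1. ∎

## 4. Ramified cyclic extensions

### 4.1. Ramification

Let $E/F$ be totally ramified and cyclic of degree $\ell$, with ramification break $b=b(E)$. The nontrivial elements of $X_E$ have Swan conductor $b$, and the discriminant has valuation $(\ell-1)(b+1)$. One has $b>0$ if and only if $\ell=p$. We recall the following facts from [23, Chapters IV and V].

**(R1)** The map $x\mapsto\tau(x)/x$ sends $E^\times$ into $U_E^b$, where $U_E^0$ denotes the unit group. It sends elements of valuation prime to $\ell$ outside $U_E^{b+1}$. For $i\ge1$ prime to $\ell$, it sends $U^i_E\setminus U_E^{i+1}$ into $U_E^{i+b}\setminus U_E^{i+b+1}$.

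**(R2)** Let $\ell=p$, and let $\chi$ be a character of $F^\times$ with $\mathrm{sw}(\chi)=i$. Then $\mathrm{sw}(\chi\circ N_{E/F})$ equals $i$ if $i<b$, and equals $b+p(i-b)$ if $i>b$. If $i=b$, it equals $b$, unless $\chi$ agrees on $U_F^b$ with an element of $X_E$, in which case it is smaller.

A character $\eta$ of $E^\times/F^\times$ is either unramified or has Swan conductor $m\ge1$. The group $E^\times/F^\times U_E^{m+1}$ has order $\ell q^{m-\lfloor m/\ell\rfloor}$. Hence
$$\#\{\eta\mid\mathrm{sw}(\eta)=m\}=\ell\,c_m\qquad(m\ge1).\tag{4.1.1}$$
In particular $m$ is prime to $\ell$.

### 4.2. Levels of induced classes

**4.2.1. Lemma.** *If $\mathrm{sw}(\eta)=m\ge1$, then $[E,\eta]$ has level $\ell b+m$.*

*Proof.* Every nontrivial class in $E^\times/F^\times$ has a representative which either has valuation prime to $\ell$, or lies in $U_E^i\setminus U_E^{i+1}$ for some $i\geq 1$ prime to $\ell$. By (R1), for $i\ge1$ the isomorphism $E^\times/F^\times\to E^1$ therefore carries the image of $U^i_E$ onto $E^1\cap U_E^{i+b}$.

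So we may choose $\theta$ in 3.2 with $\mathrm{sw}(\theta)=m+b$. The conductor formula for induced representations gives
$$\mathrm{sw}(\mathrm{Ind}_E^F\theta)=(\ell-1)(b+1)+(m+b+1)-\ell=\ell b+m.$$
Call this integer $n$. It is prime to $\ell$, so $S_n$ maps onto $U^n/U^{n+1}$. The corresponding representation of $D^\times$ has level $n$ and is nontrivial on $S_n$. It is therefore minimal. ∎

### 4.3. Counting extensions

If $\ell\ne p$, there are $\ell$ ramified cyclic extensions of degree $\ell$ when $\ell\mid q-1$, and none otherwise.

Let $\ell=p$. For $b\ge1$, let $w_b$ be the number of characters of $O^\times$ of order $p$ and Swan conductor $b$. The graded pieces of $U_F^1/(U^1_F)^p$ are well known [9, Chapter I]. The piece of degree $b$ has order $q$ if $p\nmid b$ and $b<pe/(p-1)$. It has order $p$ if $b=pe/(p-1)$ and $F$ contains a primitive $p$-th root of unity $\zeta_p$. All other pieces are trivial. Therefore
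$$w_b=\begin{cases}c_b&\text{if }b<pe/(p-1),\\ (p-1)q^e&\text{if }b=pe/(p-1)\text{ and }\zeta_p\in F,\\0&\text{otherwise.}\end{cases}\tag{4.3.1}$$
Each such character has $p$ extensions of order $p$ to $F^\times$. Hence
$$\#\{E\mid b(E)=b\}=\frac{p\,w_b}{p-1}.\tag{4.3.2}$$

**4.3.1. Lemma.** *Let $\ell=p$ and $b=b(E)$. Every character $\eta$ of $E^\times/F^\times$ with $\mathrm{sw}(\eta)<b$ is Galois invariant. The number of invariant $\eta$ with $\mathrm{sw}(\eta)=b$ is $\dfrac{q-p}{q-1}\,c_b$.*

*Proof.* The first assertion follows from (R1). The second is clear from (4.1.1) if $p\mid b$.

Assume $p\nmid b$. The invariant $\eta$ are the characters $\chi\circ N_{E/F}$ with $\chi^p=1$, and $\chi$ is unique modulo $X_E$. By (R2), we must count those $\chi$ which are trivial on $U_F^{b+1}$ and whose restriction to $U_F^b$ is not one of the $p$ restrictions of elements of $X_E$. This leaves $q-p$ possible restrictions. By (4.3.1), each comes from $p\,c_b/(q-1)$ characters $\chi$. Dividing by $|X_E|=p$ gives the result. ∎

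# Part II. The representation zeta function

## 5. Statement of the main result

### 5.1. Character degrees

Put
$$C(T)=\sum_{n\ge1}c_nT^n=\frac{(q-1)\sum_{i=1}^{\ell-1}q^{i-1}T^i}{1-q^{\ell-1}T^\ell}.$$
We define a second series $W(T)=\sum_n W_nT^n$. If $\ell\neq p$, put $W=C$ when $\ell\mid q-1$, and $W=0$ otherwise. If $\ell=p$, put
$$W(T)=\frac1{p-1}\sum_{b\ge1}w_b\,T^{pb}\Bigl(\lambda\,c_bT^b+\sum_{m>b}c_mT^m\Bigr),\qquad\lambda=\frac{pq-1}{(p+1)(q-1)},\tag{5.1.1}$$
with $w_b$ given by (4.3.1).

**5.1.1. Theorem.** *Let $D$ be a central division algebra of prime degree $\ell$ over any non-archimedean local field. The irreducible representations of $S=\mathrm{SL}_1(D)$ are as follows.*

1. *At level $0$ there are $N$ representations, all of dimension $1$.*
2. *At level $n=\ell k$, with $k\ge1$, there are $N(q^{\ell-1}-1)\,q^{(\ell-1)(k-1)}$ representations, all of dimension $q^{(\ell-1)n/2}$.*
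3. *At a level $n$ prime to $\ell$ there are $c_n-W_n$ representations of dimension $d_n$, there are $\ell^2W_n$ of dimension $d_n/\ell$, and there are no others.*

*Consequently, with $T=q^{-(\ell-1)s/2}$,*
$$\zeta_S(s)=N\,\frac{1-T^\ell}{1-q^{\ell-1}T^\ell}+\frac{N^{-s}}{T}\Bigl(C(T)+(\ell^{s+2}-1)\,W(T)\Bigr).\tag{5.1.2}$$

**5.1.2. Remark.** Since the statement is given level by level, it also determines the complex group algebra of every quotient $S/S_n$.

## 6. Proof of Theorem 5.1.1

### 6.1. Levels divisible by $\ell$

Assertion (1) holds because $S/S_1$ is cyclic of order $N$.

Let $n=\ell k>0$. By Propositions 2.3.1 and 3.3.1, every irreducible representation of $S$ of level $n$ has dimension $q^{(\ell-1)n/2}$. By (2.1.1), the squares of these dimensions add up to
$$[S:S_{n+1}]-[S:S_n]=N\,q^{\ell n-k}(1-q^{1-\ell}).$$
Dividing by $q^{(\ell-1)n}$ proves (2).

### 6.2. The first relation

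From now on, $n$ is prime to $\ell$. By the same two propositions, only the dimensions $d_n$ and $d_n/\ell$ occur at level $n$. Let $A_n$ and $B_n$ be the corresponding numbers of representations. By (2.1.1) we have $[S:S_{n+1}]-[S:S_n]=c_nd_n^2$. Hence
$$A_n+\ell^{-2}B_n=c_n.\tag{6.2.1}$$
It remains to prove that $B_n=\ell^2W_n$.

### 6.3. Weighted pairs

By Proposition 3.3.1, $B_n$ is the total number of distinct constituents of the twist classes of level $n$ with $X\ne1$.

In such a class, $X$ contains no nontrivial unramified character. Otherwise the parameter would be induced from the unramified extension of degree $\ell$, and its Swan conductor would be divisible by $\ell$. So whenever the class is written as $[E,\eta]$, the extension $E/F$ is totally ramified. The character $\eta$ is ramified as well. Indeed, an unramified $\eta$ is of the form $\chi\circ N_{E/F}$ with $\chi$ unramified, and this $\chi$ would lie in $X$ by Lemma 3.2.1.

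By a *pair* we now mean a pair $(E,\eta)$ with $E/F$ totally ramified and $\eta$ ramified. Writing $b=b(E)$ and $m=\mathrm{sw}(\eta)$, we give it the weight
$$\mathrm{wt}(E,\eta)=\begin{cases}1&\text{if }m>b,\\ 1&\text{if }m=b\text{ and }\eta\text{ is not invariant},\\ 1/(p+1)&\text{if }m=b\text{ and }\eta\text{ is invariant},\\ 0&\text{if }m<b.\end{cases}$$
When $\ell\ne p$, only the first case occurs.

**6.3.1. Proposition.** *For a twist class of level $n$ with $X\neq1$, the number of distinct constituents on $S$ is the total weight of the pairs defining the class.*

*Proof.* Suppose $|X|=\ell$. By Lemma 3.2.1, the class is defined by one field $E$ and an orbit of $\ell$ non-invariant characters. Each of these pairs has weight $1$, by Lemma 4.3.1 in the wild case. The class has $\ell$ constituents, as required.

Suppose $|X|=\ell^2$. Then $\ell=p$, since $X$ has no nontrivial unramified element. Each of the $p+1$ subgroups of order $p$ of $X$ gives exactly one pair $(E,\eta)$, with $\eta=\chi\circ N_{E/F}$ for some $\chi\in X\setminus X_E$. There is one constituent, so we must show that the total weight is $1$.

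Let $b_1$ be the largest Swan conductor of an element of $X$. The elements of smaller conductor form a subgroup $X_0$ of order $1$ or $p$.

If $X_0$ is trivial, then $X$ restricts injectively to $U_F^{b_1}$. By (R2), all $p+1$ pairs have $m=b=b_1$. Each has weight $1/(p+1)$.

If $X_0$ has order $p$, let $b_2<b_1$ be the conductor of its nontrivial elements. The pair attached to $X_0$ has $b=b_2$ and, by (R2), $m=b_2+p(b_1-b_2)>b$. So it has weight $1$. For each of the other $p$ pairs we have $b=b_1$, and we may choose $\chi$ in $X_0$. Then $m=b_2<b$, so the weight is $0$. ∎

### 6.4. Conclusion of the proof

By Proposition 6.3.1 and Lemma 4.2.1, $B_n$ is the total weight of the pairs with $\ell b+m=n$.

If $\ell\ne p$, then $b=0$. By (4.1.1) and 4.3, $B_n$ equals $\ell^2c_n$ if $\ell\mid q-1$, and $0$ otherwise.

Let $\ell=p$, and fix $E$ with break $b$. For each $m>b$, the pairs $(E,\eta)$ with $\mathrm{sw}(\eta)=m$ have total weight $p\,c_m$. By Lemma 4.3.1, those with $m=b$ have total weight
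$$p\,c_b-\frac p{p+1}\cdot\frac{q-p}{q-1}\,c_b=p\,\lambda\,c_b.$$
Summing over $E$ by means of (4.3.2) gives $\sum_nB_nT^n=p^2W(T)$.

Thus $B_n=\ell^2W_n$ in all cases, and (6.2.1) gives (3). Finally, (1) and (2) sum to the first term of (5.1.2). Since $d_n^{-s}=N^{-s}T^{n-1}$, assertion (3) gives the second term. ∎

## 7. Main properties

In this section $\ell=p$.

### 7.1. Rationality and poles

**7.1.1. Theorem.** *There are rational functions $R_1$ and $R_2$ over $\mathbb Q$ such that*
$$\zeta_S(s)=R_1(p^{-s})+N^{-s}R_2(p^{-s}).$$
*The abscissa of convergence is $2/p$, and it is a simple pole. If $F$ has characteristic $0$, there is no other real pole. If $F$ has characteristic $p$, there is exactly one other real pole. It is simple and lies at $4/(p(p+1))$.*

*Proof.* Put
$$G_b(T)=C(T)-\sum_{m<b}c_mT^m-(1-\lambda)c_bT^b.$$
This is the expression in parentheses in (5.1.1).

In characteristic $0$, the sum (5.1.1) is finite. So $W$ is rational, with denominator $1-q^{p-1}T^p$.

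In characteristic $p$, we have $w_b=c_b$ for every $b$. The relation $c_{m+p}=q^{p-1}c_m$ gives $G_{b+p}=q^{p-1}T^pG_b$. Therefore
$$W(T)=\frac{\sum_{b=1}^{p-1}c_b\,T^{pb}\,G_b(T)}{(p-1)\bigl(1-q^{2p-2}\,T^{p(p+1)}\bigr)}.\tag{7.1.1}$$

For $p$ odd, $T$ is a power of $p^{-s}$. For $p=2$, the series $C/T$ and $W/T$ involve only powers of $T^2=q^{-s}$. This proves rationality.

The factor $1-q^{p-1}T^p$ has a single real zero, at $s=2/p$, and it is simple. All other denominators are nonzero for $\mathrm{Re}\,s\ge 2/p$. The subseries given by Theorem 5.1.1(2) diverges at $2/p$. As all coefficients are nonnegative, $2/p$ is the abscissa and is a simple pole.

In characteristic $p$, the denominator displayed in (7.1.1) has a single real zero, at $s_1=4/(p(p+1))<2/p$, and it is simple. At $s_1$ we have $q^{p-1}T^p>1$, so the rational function $C(T)$ takes a negative value. Moreover $\lambda\le1$, because $q\ge p$. Hence every $G_b$ is negative at $s_1$, and the numerator of (7.1.1) does not vanish there. Since $p^{s_1+2}\ne1$ and the other terms of (5.1.2) are regular at $s_1$, the point $s_1$ is a simple pole. ∎

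### 7.2. Dependence on the field

**7.2.1. Theorem.** *Let $D$ and $D'$ be central division algebras of degree $p$ over local fields $F$ and $F'$ of residue characteristic $p$. Then $\zeta_{\mathrm{SL}_1(D)}=\zeta_{\mathrm{SL}_1(D')}$ if and only if $q=q'$, $e=e'$, and either both or neither of $F$ and $F'$ contain a primitive $p$-th root of unity.*

*Proof.* The conditions are sufficient, by (4.3.1) and (5.1.2).

Conversely, $N$ is prime to $p$, so every dimension occurring in Theorem 5.1.1(3) is divisible by $N$. Hence $S$ has exactly $N$ linear characters, and $\zeta_S$ determines $q$. By (5.1.2), it then determines $W$.

The series $T^{pb}G_b(T)$ has order $(p+1)b$ if $p\nmid b$, and order $(p+1)b+1$ otherwise. These orders increase strictly with $b$, so $W$ determines every $w_b$.

By (4.3.1), $e$ is the number of $b$ prime to $p$ with $w_b\ne0$. Also, $\zeta_p\in F$ if and only if $w_b\ne0$ for some $b$ divisible by $p$. ∎

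### 7.3. The Sylow subgroup

**7.3.1. Corollary.** *The zeta function of the pro-$p$ group $S_1$ is the rational function of $p^{-s}$ given by*
$$\zeta_{S_1}(s)=\frac{1-T^p}{1-q^{p-1}T^p}+\frac NT\Bigl(C(T)+(p^{s+2}-1)\,W(T)\Bigr).$$

*Proof.* The quotient $S/S_1$ is cyclic of order $N$. So an irreducible representation $\rho$ of $S$ restricts to a sum of $k$ distinct conjugate irreducible representations, with $k\mid N$. Exactly $N/k$ irreducible representations of $S$ have this restriction.

The constituents have $p$-power dimension, so $k$ is the prime-to-$p$ part of $\dim\rho$. Thus $k=1$ in cases (1) and (2) of Theorem 5.1.1, and $k=N$ in case (3). The formula follows. ∎

## 8. Comparison with previous results

### 8.1. The tame case

For $\ell=2$ and $p$ odd, we have $W=C=(q-1)T/(1-qT^2)$, and (5.1.2) reduces to (1.2.1). Theorem 5.1.1 also covers odd $\ell$ with $p=2$.

### 8.2. Dyadic quaternions

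For $F=\mathbb Q_2$ we have $w_1=1$, $w_2=2$ and $\lambda=1$. Hence
$$W=\frac{T^3+4T^7}{1-2T^2},\qquad C-W=T+T^3+2T^5,$$
which gives (1.4.1). The series $C-W$ counts the twist classes with $X=1$. So there are four twist classes of primitive two-dimensional representations of $W_{\mathbb Q_2}$, with minimal Artin conductors $3$, $5$, $7$ and $7$. This agrees with the classical list of one tetrahedral and three octahedral classes [26].

For $F=\mathbb F_2(\!(t)\!)$, formula (7.1.1) reads $W=T^3/\bigl((1-2T^2)(1-4T^6)\bigr)$, which gives (1.4.2).

### 8.3. The value at $-2$

González-Sánchez, Jaikin-Zapirain and Klopsch [10] proved that the zeta function of an infinite FAb compact $p$-adic Lie group vanishes at $s=-2$, for $p$ odd. The same holds for our groups in every characteristic. At $s=-2$ the function $W$ is regular and its coefficient in (5.1.2) vanishes. Substituting $T=q^{\ell-1}$ shows that the two remaining terms cancel. For background on these zeta functions, see the surveys [11] and [12].
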